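\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[letterpaper, margin={0.8in}]{geometry}
\usepackage{enumerate}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\cg}{\mathcal{C}_g}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\wto}{\stackrel{\wedge}{\rightharpoonup}}

\title{A short proof of dimension reduction for the Landau-de Gennes model on curved nematic thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Golovaty, Montero and Sternberg that identifies the $\Gamma$-limit of the Landau-de Gennes energy of a nematic film collapsing onto a curved surface. The hypotheses are those of the original: three elastic constants, a $C^2$ surface with or without boundary, $H^{1/2}$ lateral data, and weak anchoring at two orders in the thickness. The proof rests on one identity, which writes the energy as the sum of its limit, a nonnegative excess, and terms that vanish under weak convergence. Dropping the excess gives the lower bound, and a single estimate of the excess gives the recovery sequence. The limiting tensor is never approximated. The identity also yields strong convergence of minimizers for all admissible elastic constants.
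\end{abstract}

\section{Introduction}
In this paper we revisit the thin film limit of the Landau-de Gennes $Q$-tensor energy near a fixed surface $\M$. Surface energies for nematic shells were derived by asymptotic arguments in \cite{NV}; see also \cite{NNPLV}. Golovaty, Montero and Sternberg justified the reduction by $\Gamma$-convergence, for planar films in \cite{GMS15} and for curved films in \cite[Theorem 3.1]{GMS17}. Their limiting elastic density is obtained by minimizing over the normal derivative of $Q$, and the leading part of the anchoring energy becomes a pointwise constraint.

Most of the proof in \cite{GMS17} concerns the recovery sequence $Q+\e t\bar G$, where $\bar G$ is the optimal normal derivative. Since $\bar G$ is only as regular as $\nabla_\M Q$, the tensor $Q$ is smoothed, and the smoothing must respect both the constraint and the boundary data. This calls for moving frames on patches, a case distinction on the anchoring constants, a partition of unity, boundary layers and a diagonal argument. The lower bound is proved separately, by extracting a weak limit of the rescaled normal derivatives and invoking lower semicontinuity. The later works that we know of treat neighboring problems. Novack \cite{Novack} considers planar films with vanishing correlation length, and Di Fratta and Slastikov \cite{DS} consider chiral Dirichlet energies on curved films. Chakrabortty \cite{Chak} treats heterogeneous planar films, using unfolding and a density lemma for smooth constrained maps.

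Our starting point is that the optimal gradient $P=\nabla_\M Q+\bar G\otimes\nu$ is orthogonal, in the inner product defined by the elastic density, to every tensor of the form $G\otimes\nu$. When the energy is expanded about $P$, the singular normal derivative therefore drops out of the cross term. The resulting identity, \eqref{identity} below, gives both halves of $\Gamma$-convergence. None of the steps listed above is needed, and the only quoted results are textbook facts about Sobolev spaces.

The ingredients are classical. The ansatz linear in $t$ is that of \cite{GMS17}. The idea of approximating only the corrector, in a Lebesgue norm and by fields vanishing on the boundary, is taken from the membrane theory of Le Dret and Raoult \cite{LR95,LR96}, which is the closest precedent for our argument. Expanding a quadratic energy about the expected limit is the usual way to upgrade weak convergence to strong convergence, for instance in linear plate theory \cite{Ciarlet}, and our choice of corrector is a Tikhonov regularization. Our contribution is to let this expansion prove the $\Gamma$-convergence itself. Compared with a direct adaptation of \cite{LR95,LR96}, this removes the lower semicontinuity argument, the separate computation of the limiting energy of the ansatz, and the subsequent passage to the limit in the corrector.

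In Section \ref{s:model} we describe the model and move it to a fixed domain. In Section \ref{s:conv} we prove the convergence result, Theorem \ref{t1}. Its statement corrects a factor of two in the limit as printed in \cite{GMS17}, cf.\ Remark \ref{r:two}. For completeness, the appendix proves the known positivity of the elastic density.

\section{Statement of the problem}
\label{s:model}
We work with the non-dimensional model of \cite{GMS17}. Repeated indices are summed, and $C$ denotes a positive constant that depends only on the surface and the material parameters.

\subsection{The $Q$-tensor}
Let $\A$ be the space of symmetric traceless $3\times3$ matrices. The gradient $(\nabla Q)_{ijk}=Q_{ij,k}$ of an $\A$-valued field takes values in
\[
\T:=\{(P_{ijk}):\ P_{ijk}=P_{jik},\ P_{iik}=0\},
\]
which we also view as the space of linear maps from $\R^3$ to $\A$. For $G\in\A$ and $\nu\in\R^3$ we put $(G\otimes\nu)_{ijk}=G_{ij}\nu_k$. The dot and $|\cdot|$ denote the Euclidean inner product and norm.

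\subsection{Geometry of the film}
Let $\M\subset\R^3$ be a compact orientable embedded $C^2$ surface whose boundary is smooth or empty, and let $\nu$ be its unit normal. The shape operator $S:=\nabla_\M\nu$ is bounded, maps each tangent plane into itself, and satisfies $S\nu=0$. Set
\[
\N:=\M\times(-1,1),\qquad \Sigma:=\M\times\{-1,1\}.
\]
Throughout, $\e\in(0,1)$ is small, so that $(x,t)\mapsto x+\e t\nu(x)$ is a $C^1$ diffeomorphism of $\M\times[-1,1]$ onto its image. The film $\Omega_\e$ is the image of $\N$, and its two faces $\M_{\pm\e}$ form the image of $\Sigma$. To a field $Q$ on $\Omega_\e$ corresponds the field
\[
\hat Q(x,t):=Q(x+\e t\nu(x))
\]
on $\N$. Integrals over $\N$ are taken with respect to $d\mathcal H^2\,dt$, and integrals over surfaces with respect to $d\mathcal H^2$.

We use two standard facts about Sobolev spaces.
\begin{enumerate}[(a)]
\item The embedding $H^1(\N)\to L^4(\N)$ and the trace map $H^1(\N)\to L^2(\Sigma)$ are compact.
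\item $H^1_0(\M)$ is dense in $L^2(\M)$. Here $H^1_0(\M)=H^1(\M)$ if $\partial\M=\emptyset$.
\end{enumerate}

\subsection{Landau-de Gennes model}
The elastic, bulk and anchoring densities are
\begin{align*}
f_e(P)&:=\tfrac12\left(|P|^2+M_2P_{ijj}P_{ikk}+M_3P_{ijk}P_{ikj}\right),\\
f_{LdG}(Q)&:=2A\,\tr(Q^2)+\tfrac43B\,\tr(Q^3)+\left(\tr(Q^2)\right)^2+c_0,\\
f_s(Q,\nu)&:=f_s^{(0)}(Q,\nu)+\e f_s^{(1)}(Q,\nu),
\end{align*}
where
\begin{equation}
\label{fs}
f_s^{(m)}(Q,\nu):=\alpha_m\left(Q\nu\cdot\nu-\beta\right)^2+\gamma_m\left|(I-\nu\otimes\nu)Q\nu\right|^2,\qquad m=0,1.
\end{equation}
Here $A,B,\beta\in\R$ and $\alpha_m,\gamma_m\ge0$. The constant $c_0$ is chosen so that $\min_\A f_{LdG}=0$. Since the leading term of $f_{LdG}$ is $|Q|^4$,
\begin{equation}
\label{growth}
|Q|^2\le C\left(1+f_{LdG}(Q)\right)\qquad\text{for all }Q\in\A.
\end{equation}
We assume that the elastic constants satisfy
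\begin{equation}
\label{range}
-1<M_3<2,\qquad M_2>-\tfrac35-\tfrac1{10}M_3.
\end{equation}
The quadratic form $f_e$ is then positive definite (see \cite{LMT,DG} or Appendix \ref{s:pos}):
\begin{equation}
\label{coer}
C^{-1}|P|^2\le f_e(P)\le C|P|^2\qquad\text{for all }P\in\T.
\end{equation}

Given $g\in H^{1/2}(\partial\M;\A)$, the admissible classes on the fixed domain and on the film are
\[
\cg:=\left\{U\in H^1(\N;\A):\ U|_{\partial\M\times(-1,1)}=g\right\},\qquad
\cg^\e:=\left\{Q\in H^1(\Omega_\e;\A):\ \hat Q\in\cg\right\}.
\]
The boundary condition is void for a closed surface. The map $Q\mapsto\hat Q$ is a bijection from $\cg^\e$ to $\cg$. The energy of $Q\in\cg^\e$ is
\begin{equation}
\label{Fe}
F_\e[Q]:=\frac1\e\int_{\Omega_\e}\left(f_e(\nabla Q)+\frac1{\delta^2}f_{LdG}(Q)\right)dV+\frac1\e\int_{\M_{-\e}\cup\M_\e}f_s(Q,\nu),
\end{equation}
where $\delta>0$ is fixed and $\nu=\nu(x)$ at the points $x\pm\e\nu(x)$.

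\subsection{The energy on a fixed domain}
For $U\in\cg$, let $\nabla_\M U$ be the surface gradient in $x$, so that $(\nabla_\M U)\nu=0$, and put
\[
D_\e U:=\nabla_\M U+\frac1\e U_t\otimes\nu,\qquad\text{so that}\qquad |D_\e U|^2=|\nabla_\M U|^2+\frac1{\e^2}|U_t|^2.
\]
Define
\[
\hat F_\e[U]:=\int_\N f_e(D_\e U)+\frac1\e\int_\Sigma f_s^{(0)}(U,\nu)+K[U],\qquad
K[U]:=\frac1{\delta^2}\int_\N f_{LdG}(U)+\int_\Sigma f_s^{(1)}(U,\nu).
\]

\begin{lemma}
\label{l:flat}
Under \eqref{range}, every $Q\in\cg^\e$ satisfies $(1-C\e)\hat F_\e[\hat Q]\le F_\e[Q]\le(1+C\e)\hat F_\e[\hat Q]$.
\end{lemma}

\begin{proof}
Evaluate $\nabla Q$ at $x+\e t\nu(x)$. The chain rule gives $\partial_\tau\hat Q=\nabla Q\,(\tau+\e tS\tau)$ for tangent vectors $\tau$, and $\hat Q_t=\e\nabla Q\,\nu$. In other words, $D_\e\hat Q=\nabla Q\,(I+\e tS)$. By \eqref{coer},
\[
|f_e(D_\e\hat Q)-f_e(\nabla Q)|\le C\e|\nabla Q|^2\le C\e f_e(\nabla Q).
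\]
The volume element of $\Omega_\e$ is $\e\det(I+\e tS)\,d\mathcal H^2dt$, and the area element of $\M_{\pm\e}$ is $\det(I\pm\e S)\,d\mathcal H^2$. These determinants are $1+O(\e)$ uniformly. Since all the densities are nonnegative, the claim follows.
\end{proof}

\section{$\Gamma$-convergence to the surface energy}
\label{s:conv}
The limiting energy is finite on the class
\[
H_g:=\left\{Q\in\cg:\ Q_t=0\text{ a.e. in }\N,\quad f_s^{(0)}(Q,\nu)=0\text{ a.e. on }\M\right\},
\]
whose elements we regard as fields on $\M$. We define $F_0$ on $\cg$ by
\begin{equation}
\label{F0}
F_0[Q]:=\begin{cases}
\displaystyle 2\int_\M\left\{f_e^0(\nabla_\M Q,\nu)+\frac1{\delta^2}f_{LdG}(Q)+f_s^{(1)}(Q,\nu)\right\}&\text{if }Q\in H_g,\\[2mm]
+\infty&\text{otherwise,}
\end{cases}
\end{equation}
where
\begin{equation}
\label{fe0}
f_e^0(\nabla_\M Q,\nu):=\min_{G\in\A}f_e(\nabla_\M Q+G\otimes\nu).
\end{equation}

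\begin{remark}
\label{r:two}
In the arXiv version of \cite{GMS17}, the factor $2$ in \eqref{F0} multiplies only $f_s^{(1)}$. It must multiply the volume terms as well, because the film has thickness $2\e$ while \eqref{Fe} divides by $\e$. For example, let $\M$ be closed, $\beta=0$ and $A<0$. Along any sequence converging to $Q=0$, the bulk term alone tends to $2\delta^{-2}f_{LdG}(0)\mathcal H^2(\M)>0$, which is twice the printed value. The printed formula is the correct limit if the volume integral in \eqref{Fe} is divided by $2\e$. That change merely halves $f_e$ and $f_{LdG}$, and the proof below covers it word for word.
\end{remark}

As in \cite{GMS17}, for $Q_\e\in\cg^\e$ and $Q\in\cg$ the notation $Q_\e\wto Q$ means that $\hat Q_\e\rightharpoonup Q$ weakly in $H^1(\N;\A)$. Limits as $\e\to0$ may be taken along any sequence.

\begin{theorem}[Golovaty, Montero and Sternberg]
\label{t1}
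Assume \eqref{range}, and let $g\in H^{1/2}(\partial\M;\A)$ be such that $H_g\ne\emptyset$. Then $F_\e$ $\Gamma$-converges to $F_0$ with respect to the convergence $\wto$, and sequences of bounded energy are compact. That is:
\begin{enumerate}[(i)]
\item For every $Q\in\cg$ there are $Q_\e\in\cg^\e$ with $Q_\e\wto Q$ and $F_\e[Q_\e]\to F_0[Q]$.
\item If $Q_\e\wto Q$, then $\liminf_{\e\to0}F_\e[Q_\e]\ge F_0[Q]$.
\item If $Q_\e\in\cg^\e$ and $F_\e[Q_\e]$ is bounded, then $Q_\e\wto Q$ along a subsequence, for some $Q\in H_g$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:flat}, it suffices to prove the three statements with $\hat F_\e[U_\e]$ in place of $F_\e[Q_\e]$, where $U_\e=\hat Q_\e\in\cg$.

\medskip\noindent\emph{The identity.}
Fix $Q\in H_g$. By \eqref{coer}, there is an inner product on $\T$ with $\langle Z,Z\rangle=f_e(Z)$. Let $-\bar G(x)\otimes\nu(x)$ be the orthogonal projection of $\nabla_\M Q(x)$ onto the subspace $\A\otimes\nu(x)$ in this inner product. The projection depends continuously on $\nu$ and does not increase $f_e$, so $\bar G\in L^2(\M;\A)$. The field $P:=\nabla_\M Q+\bar G\otimes\nu$ satisfies
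\begin{equation}
\label{orth}
\langle P,G\otimes\nu\rangle=0\qquad\text{for all }G\in\A.
\end{equation}
Hence $\bar G$ attains the minimum in \eqref{fe0}, and $F_0[Q]=\int_\N f_e(P)+K[Q]$.

For $U\in\cg$ we have
\begin{equation}
\label{diff}
D_\e U-P=\nabla_\M(U-Q)+\left(\e^{-1}U_t-\bar G\right)\otimes\nu.
\end{equation}
Expand $f_e(D_\e U)=f_e(P)+2\langle P,D_\e U-P\rangle+f_e(D_\e U-P)$. By \eqref{orth}, the last term of \eqref{diff} does not contribute to the cross term. Therefore
\begin{equation}
\label{identity}
\hat F_\e[U]=F_0[Q]+R_\e[U]+L[U],
\end{equation}
where
\begin{align*}
R_\e[U]&:=\int_\N f_e(D_\e U-P)+\frac1\e\int_\Sigma f_s^{(0)}(U,\nu)\ \ge\ 0,\\
L[U]&:=2\int_\N\langle P,\nabla_\M(U-Q)\rangle+K[U]-K[Q].
\end{align*}
The functional $L$ does not depend on $\e$. Its first term is a bounded linear functional of $U-Q\in H^1$. The integrands of $K$ are polynomials in $U$ with bounded coefficients, of degree four on $\N$ and at most two on $\Sigma$. Thus, by (a),
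\begin{equation}
\label{L}
L[U_\e]\to0\qquad\text{whenever }U_\e\rightharpoonup Q\text{ in }H^1(\N;\A).
\end{equation}
Since $R_\e\ge0$, statement (ii) for $Q\in H_g$ follows from \eqref{identity} and \eqref{L}.

\medskip\noindent\emph{Recovery sequence.}
Keep $Q\in H_g$. For any $G\in H_0^1(\M;\A)$, the field $U=Q+\e tG$ belongs to $\cg$, and
\[
D_\e U-P=\e t\nabla_\M G+(G-\bar G)\otimes\nu,\qquad f_s^{(0)}(Q\pm\e G,\nu)\le C\e^2|G|^2.
\]
The inequality holds because $f_s^{(0)}(\cdot,\nu)$ is a sum of squares of affine functions, all of which vanish at $Q$. Consequently
\begin{equation}
\label{est}
R_\e[U]+\|U-Q\|_{H^1(\N)}^2\le C\,m_\e(G),\qquad m_\e(G):=\|G-\bar G\|_{L^2(\M)}^2+\e\|G\|_{H^1(\M)}^2.
\end{equation}
Choose $G_\e\in H_0^1(\M;\A)$ with $m_\e(G_\e)\le\inf m_\e+\e$. Then $\limsup_{\e\to0}m_\e(G_\e)\le\|G-\bar G\|_{L^2}^2$ for every $G\in H_0^1(\M;\A)$, so $m_\e(G_\e)\to0$ by (b). By \eqref{est}, the fields $U_\e:=Q+\e tG_\e$ converge to $Q$ in $H^1$ and satisfy $R_\e[U_\e]\to0$. Now \eqref{identity} and \eqref{L} give (i) for $Q\in H_g$.

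\medskip\noindent\emph{Compactness.}
If $\hat F_\e[U_\e]$ is bounded, then by \eqref{growth} and \eqref{coer} so is
\[
\int_\N\left(|U_\e|^2+|\nabla_\M U_\e|^2+\frac1{\e^2}|(U_\e)_t|^2\right)+\frac1\e\int_\Sigma f_s^{(0)}(U_\e,\nu).
\]
Hence a subsequence converges weakly in $H^1$ to some $Q$, which lies in the closed affine space $\cg$. The same bound gives $Q_t=0$ and, by (a), $\int_\Sigma f_s^{(0)}(Q,\nu)=0$. Thus $Q\in H_g$, which proves (iii).

Finally, let $Q\in\cg\setminus H_g$. By (iii), no sequence $U_\e\rightharpoonup Q$ has a subsequence of bounded energy. Hence $\hat F_\e[U_\e]\to+\infty=F_0[Q]$. This proves (ii) for such $Q$, and taking $U_\e=Q$ proves (i).
\end{proof}

\begin{remark}
The identity describes all recovery sequences. If $Q_\e\wto Q\in H_g$, then $F_\e[Q_\e]\to F_0[Q]$ if and only if $R_\e[\hat Q_\e]\to0$. By \eqref{coer} and \eqref{diff}, this is equivalent to
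\begin{equation}
\label{strong}
\hat Q_\e\to Q\ \text{ in }H^1(\N;\A),\qquad
\frac1\e(\hat Q_\e)_t\to\bar G\ \text{ in }L^2(\N;\A),\qquad
\frac1\e\int_\Sigma f_s^{(0)}(\hat Q_\e,\nu)\to0.
\end{equation}
In particular, suppose that $Q_\e$ minimizes $F_\e$. By (i), $\limsup F_\e[Q_\e]\le\inf F_0<\infty$. By (iii) and (ii), along a subsequence $Q_\e\wto Q$ and $F_\e[Q_\e]\to F_0[Q]=\min F_0$. So \eqref{strong} holds along that subsequence, for all elastic constants satisfying \eqref{range}. In \cite[Remark 3.3]{GMS17}, strong convergence is shown for $M_2=M_3=0$. The second limit in \eqref{strong} gives a precise meaning to the description of the normal variation of minimizers in \cite[Remark 3.2]{GMS17}.
\end{remark}

\appendix
\section{Appendix: Positivity of the elastic density}
\label{s:pos}
The lower bound in \eqref{coer} is due to Longa, Monselesan and Trebin \cite{LMT}; see also Davis and Gartland \cite{DG}. We verify it using the standard splitting of a tensor into its trace part and its traceless part.

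For $Z\in\T$ write $Z^*_{ijk}:=Z_{ikj}$. Given $P\in\T$, set
\[
d_i:=P_{ijj},\qquad V_{ijk}:=\tfrac3{10}\left(d_iI_{jk}+d_jI_{ik}\right)-\tfrac15d_kI_{ij},\qquad W:=P-V.
\]
Then $V,W\in\T$, with $V_{ijj}=d_i$ and $W_{ijj}=0$. For every $Z\in\T$, the relations $Z_{iji}=Z_{jii}$ and $Z_{iik}=0$ give
\[
V\cdot Z=\tfrac35\,d_iZ_{ijj},\qquad V^*\cdot Z=V\cdot Z^*=\tfrac1{10}\,d_iZ_{ijj}.
\]
Taking $Z=V$ and $Z=W$, we obtain
\[
|P|^2=\tfrac35|d|^2+|W|^2,\qquad
2f_e(P)=\left(\tfrac35+M_2+\tfrac1{10}M_3\right)|d|^2+|W|^2+M_3\,W\cdot W^*.
\]
Moreover, $-\frac12|W|^2\le W\cdot W^*\le|W|^2$. The right inequality is Cauchy-Schwarz. The left one follows from the symmetry of $W$ in its first two indices, which gives
\[
0\le\sum_{i,j,k}\left(W_{ijk}+W_{jki}+W_{kij}\right)^2=3|W|^2+6\,W\cdot W^*.
\]
Hence
\[
2f_e(P)\ge\min\left\{1+\tfrac53M_2+\tfrac16M_3,\ 1+M_3,\ 1-\tfrac12M_3\right\}|P|^2,
\]
and the minimum is positive exactly when \eqref{range} holds.

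\end{document}
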